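\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\w}{\omega}
\newcommand{\pl}{\operatorname{pl}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title[Productively Lindel\"of spaces without separation axioms]{An internal characterization of productively Lindel\"of spaces without separation axioms}
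\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an arbitrary topological space is productively Lindel\"of if, and only if, it has the pL property. Aurichi and Zdomskyy proved this for regular spaces and left open whether regularity is needed. The same method characterizes the productively Menger, Hurewicz and Rothberger spaces. We also show that, relative to a strongly compact cardinal, ZFC does not decide whether countable coverings are enough in the pL property.
\end{abstract}

\maketitle

\section{Introduction}

A space $X$ is productively Lindel\"of if its product with each Lindel\"of space is Lindel\"of. In this paper neither ``Lindel\"of'' nor ``compact'' includes any separation axiom. The problem of describing this class by a condition on $X$ alone goes back to Tamano, see \cite{Prz}. Alster \cite{Als} found such a condition for Tychonoff spaces of weight at most $\aleph_1$, assuming CH. His result needs some set-theoretic assumption: the irrationals never satisfy the condition, but they are productively Lindel\"of in a recent model of Fernandes and Mezabarba \cite{FM}.

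For regular spaces the problem was solved in ZFC by Aurichi and Zdomskyy \cite{AZ}. Their condition, the pL property, asks that for each Lindel\"of collection of open coverings of $X$, a single countable family of open sets include a subcovering of every member of the collection. They also treated some special $T_1$ spaces, such as those of size $\aleph_1$, and left open whether regularity can be dropped in general. Separation axioms are known to be immaterial for the second factor \cite[Lemma 1]{DTZ} and for Michael's question on countable powers \cite{MZ}. Those arguments replace a space by a zero-dimensional one with new open sets, whereas the pL property is about the open sets of $X$ itself.

Our main result, Theorem~\ref{main} in the second section, says that \emph{the pL property characterizes the productively Lindel\"of spaces among all topological spaces}. Not even $T_0$ is needed. Moreover, one may start from any base and use only basic sets with the closure of at most one point removed. The proof gives a formula for the Lindel\"of number of an arbitrary product of two spaces. Its new ingredient is Theorem~\ref{bases}: in every space, the points of some set meeting all non-empty closed sets have pairwise disjoint local bases.

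The third section uses these local bases to characterize the productively Menger, productively Hurewicz and productively Rothberger spaces, again with no separation axioms.

In the fourth section we ask whether the characterization can be strengthened further, by admitting only collections of countable coverings. This is false under MA$+\neg$CH, and true for all spaces after the L\'evy collapse of a strongly compact cardinal.

\section{The pL property in arbitrary spaces}

We recall the pL property in the first subsection and construct the disjoint local bases in the second. In the third we turn them into refinements of coverings of products and obtain the characterization.

\subsection{Collections of open coverings}

Fix a space $(X,\tau)$ and let $\OO$ be the set of its open coverings. Following \cite{AZ}, we give $\OO$ the topology whose basic open sets are
$$F^*=\{\mU\in\OO: F\subset\mU\},\qquad F\in[\tau]^{<\w},$$
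and we call the Lindel\"of subspaces of $\OO$ {\bf Lindel\"of collections}. As usual, $L(Z)$ is the least infinite cardinal $\kappa$ such that all open coverings of $Z$ have subcoverings of size at most $\kappa$.

\begin{definition}
For $\mY\subset\OO$, let $\pl(\mY)$ be the least infinite cardinal $\kappa$ for which there is $\mC\subset\tau$ with $|\mC|\le\kappa$ such that $\mC\cap\mU$ covers $X$ for all $\mU\in\mY$. The space $X$ has the {\bf pL property} if $\pl(\mY)=\w$ for all Lindel\"of collections $\mY$.
\end{definition}

Collections with one element show that a space with the pL property is Lindel\"of. The next observation is the easy half of the characterization in \cite{AZ}.

\begin{proposition}\label{easy}
$\pl(\mY)\le L(X\times\mY)$ for every $\mY\subset\OO$.
\end{proposition}

\begin{proof}
The open sets $U\times(\{U\}^*\cap\mY)$, $U\in\mC$, cover $X\times\mY$ exactly when $\mC\cap\mU$ covers $X$ for all $\mU\in\mY$. This holds for $\mC=\tau$, and we may pass to a subcovering.
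\end{proof}

\subsection{Getting disjoint local bases}

We use the following theorem on transversals. Another proof of it is in \cite{Tve}.

\begin{theorem}[Milner and Shelah \cite{MS}]\label{transversal}
Let $(F_j)_{j\in J}$ be a family of non-empty sets such that $|\{k\in J:w\in F_k\}|\le|F_j|$ whenever $j\in J$ and $w\in F_j$. Then there is an injective function $g$ on $J$ with $g(j)\in F_j$ for all $j$.
\end{theorem}

For a base $\mB$ of $X$, put
$$\mB^-=\mB\cup\{B\setminus\overline{\{z\}}:B\in\mB,\ z\in X\}.$$

\begin{theorem}\label{bases}
Let $\mB$ be a base of a space $X$. There are a set $D\subset X$ meeting every non-empty closed set and pairwise disjoint families $\mB_x\subset\mB^-$, $x\in D$, such that $\mB_x$ is a local base at $x$.
\end{theorem}

\begin{proof}
For $x\in U\in\tau$ let $\mN(x,U)=\{W\in\mB^-:x\in W\subset U\}$. Among the members of $\mB$ containing $x$, choose $U_x$ for which $\mN_x=\mN(x,U_x)$ has the least possible cardinality, and call this cardinality $\mu(x)$. Each $U\in\mN_x$ includes a basic neighborhood of $x$, so
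$$|\mN(x,U)|=\mu(x)\quad\text{for all }U\in\mN_x.$$
If $\mN_x$ is finite, a minimal $U\in\mN_x$ shows that $\mu(x)=1$. Hence, for each fixed $x$, we can choose pairwise disjoint sets
$$\mF(x,U)\subset\mN(x,U),\qquad U\in\mN_x,$$
of size $\mu(x)$. Indeed, this is trivial if $\mu(x)=1$. Otherwise list $\mN_x$ in type $\mu(x)$, with each element repeated $\mu(x)$ times, and pick a new member of the corresponding $\mN(x,U)$ at each step.

Take a well-ordering $\prec$ of $X$ such that $x\prec z$ implies $\mu(x)\le\mu(z)$, and let
$$D=\{z\in X: z\text{ is the $\prec$-least element of }\overline{\{z\}}\}.$$
The least element of any non-empty closed set belongs to $D$.

\begin{claim}
Let $W\in\mB^-$ and $E_W=\{x\in D:W\in\mN_x\}$. Then $|E_W|\le\mu(x)$ for every $x\in E_W$.
\end{claim}

\begin{proof}
Let $d$ be the least element of $E_W$, and note that $E_W\subset W\subset U_d$. Define $h(d)=U_d$ and $h(z)=U_d\setminus\overline{\{z\}}$ for $z\in E_W\setminus\{d\}$. For such a $z$, the set $h(z)$ omits $z$ and, since $z\in D$, contains all earlier elements of $E_W$, in particular $d$. The set $h(d)$ contains all of $E_W$. Thus $h$ is an injection of $E_W$ into $\mN_d$, and $|E_W|\le\mu(d)\le\mu(x)$.
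\end{proof}

Consider the family of all $\mF(x,U)$, indexed by the pairs with $x\in D$ and $U\in\mN_x$. A set $W$ belongs to at most one of these for each $x\in E_W$, and to no others. By the Claim, Theorem~\ref{transversal} applies and gives pairwise different sets $g(x,U)\in\mF(x,U)$. The families $\mB_x=\{g(x,U):U\in\mN_x\}$ are as required.
\end{proof}

If $X$ is $T_1$, then $D=X$. For $T_0$ spaces one must allow $D\ne X$: consider $\w+1$ with the non-empty open sets $[n,\w]$, $n\in\w$. Nothing is lost by this, because
\begin{equation}\label{cover}
\text{an open subset of $X\times Y$ which includes $D\times Y$ equals $X\times Y$.}
\end{equation}
Indeed, for each $y\in Y$ the section of its complement at $y$ is a closed subset of $X$ missing $D$.

\subsection{From local bases to products}

By a rectangle in $X\times Y$ we mean a product $U\times V$ of open sets, and we call $U$ its first side. For Lindel\"of $Y$, the refinements in the next lemma are called $\w$-injective in \cite{AZ}.

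\begin{lemma}\label{refinement}
Let $X$ and $Y$ be any spaces and let $\mB$ be a base of $X$. Every open covering $\mW$ of $X\times Y$ is refined by a covering $\mR$ by non-empty rectangles with first sides in $\mB^-$, in which each set is the first side of at most $L(Y)$ members.
\end{lemma}

\begin{proof}
Take $D$ and $(\mB_x)_{x\in D}$ from Theorem~\ref{bases}. For $x\in D$, cover $\{x\}\times Y$ by a family $\mR_x$ of at most $L(Y)$ non-empty rectangles, each lying in a member of $\mW$ and having its first side in $\mB_x$. By \eqref{cover}, $\mR=\bigcup_{x\in D}\mR_x$ covers $X\times Y$. A given first side occurs in only one $\mR_x$.
\end{proof}

Let $\OO(\mB^-)$ be the set of coverings of $X$ by members of $\mB^-$. We now apply to these refinements the map $y\mapsto\mU_y$ of \cite{AZ}.

\begin{proposition}\label{formula}
For any non-empty spaces $X$ and $Y$ and any base $\mB$ of $X$,
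$$L(X\times Y)=L(Y)\cdot\sup\{\pl(\mY):\mY\subset\OO(\mB^-)\text{ is a continuous image of }Y\}.$$
\end{proposition}

\begin{proof}
The space $Y$, and $X\times\mY$ for each such $\mY$, are continuous images of $X\times Y$. So Proposition~\ref{easy} gives the inequality $\ge$.

For the other one, let $\mW$ be an open covering of $X\times Y$ and let $\mR$ be given by Lemma~\ref{refinement}. For $y\in Y$ put
$$\mU_y=\{U: U\times V\in\mR\text{ for some }V\ni y\}\in\OO(\mB^-).$$
The map $y\mapsto\mU_y$ is continuous, since the preimage of $\{U\}^*$ is $\bigcup\{V:U\times V\in\mR\}$. Let $\mY$ be its range and let $\mC$ be a family as in the definition of $\pl(\mY)$. Given $(x,y)$, there is $U\in\mC\cap\mU_y$ containing $x$. Hence the members of $\mR$ with first side in $\mC$ cover $X\times Y$, and there are at most $L(Y)\cdot\pl(\mY)$ of them.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be any topological space and let $\mB$ be any base of $X$. The following are equivalent:
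\begin{enumerate}
\item $X$ is productively Lindel\"of;
\item $X$ has the pL property;
\item $\pl(\mY)=\w$ for every Lindel\"of collection $\mY\subset\OO(\mB^-)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{easy} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. Continuous images of Lindel\"of spaces are Lindel\"of, so Proposition~\ref{formula} gives $(3)\Rightarrow(1)$.
\end{proof}

One cannot replace $\mB^-$ by $\mB$ in (3). As noted in \cite{AZ}, the condition would then hold for every countable base, while a Bernstein set is not productively Lindel\"of \cite{Mic}.

Recall that $X$ is an {\bf Alster space} if every family of $G_\delta$ sets, such that each compact subset of $X$ lies in one of them, has a countable subcovering. Alster spaces are productively Lindel\"of \cite{Als}. A standard space shows that, in contrast with Theorem~\ref{main}, Alster's characterization does not extend even to Hausdorff spaces.

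\begin{example}
Let $X$ be $[0,1]$ with the set $P$ of its irrational points declared open. Then $X$ is Hausdorff, second countable and productively Lindel\"of, but not Alster.
\end{example}

\begin{proof}
Let $Y$ be Lindel\"of. Cover $X\times Y$ by rectangles of the form $U\times V$ or $(U\cap P)\times V$, where $U$ is Euclidean open. Countably many of the corresponding sets $U\times V$ cover $[0,1]\times Y$, so countably many of the given rectangles cover $P\times Y$. The rest of $X\times Y$ is a countable union of copies of $Y$.

A compact $K\subset X$ carries the Euclidean topology. Hence $K$ is a $G_\delta$ set, and its open subset $K\cap P$ is $\sigma$-compact. If $X$ were Alster, $P$ would be $\sigma$-compact.
\end{proof}

\section{Menger, Hurewicz and Rothberger spaces}

A space is {\bf Menger} if for every sequence $(\mW_n)_{n\in\w}$ of its open coverings there are finite $\mV_n\subset\mW_n$ such that each point lies in $\bigcup\mV_n$ for some $n$. Replacing ``some $n$'' by ``all but finitely many $n$'' defines the {\bf Hurewicz} spaces, and requiring instead that $|\mV_n|\le1$ defines the {\bf Rothberger} spaces. These properties imply the Lindel\"of property and are preserved by continuous images and countable unions. Their productive versions are understood here in the class of all topological spaces. We give $\OO^\w$ the product topology.

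\begin{theorem}\label{selection}
A space $(X,\tau)$ is productively Menger if, and only if, for every Menger subspace $\mY\subset\OO^\w$ there are finite $\mF_n\subset\tau$ such that, for all $x\in X$ and $(\mU_n)_{n\in\w}\in\mY$,
$$x\in\bigcup(\mF_n\cap\mU_n)\quad\text{for some }n.$$
The same holds for the Hurewicz property, with ``for all but finitely many $n$'', and for the Rothberger property, with $|\mF_n|\le1$.
\end{theorem}

\begin{proof}
For the direct implication, apply the property of $X\times\mY$ to the coverings
$$\mW_n=\big\{U\times\{(\mU_k)_{k\in\w}\in\mY:U\in\mU_n\}:U\in\tau\big\}.$$

Conversely, let $Y\neq\emptyset$ have the property in question and let $\mW_n$, $n\in\w$, be open coverings of $X\times Y$. Take $D$ and $(\mB_x)_{x\in D}$ from Theorem~\ref{bases}. Let $D_0$ consist of those $x\in D$ which have a least open neighborhood $N_x$. For $x\in D$ and $n\in\w$, cover $\{x\}\times Y$ by rectangles $U^x_{n,k}\times V^x_{n,k}$, $k\in\w$, each lying in a member of $\mW_n$, with $U^x_{n,k}\in\mB_x$. If $x\in D_0$, we take $U^x_{n,k}=N_x$. If $x\notin D_0$, then each neighborhood of $x$ includes infinitely many members of $\mB_x$, so by shrinking we make the sets $U^x_{n,k}$, $k\in\w$, pairwise different.

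By \eqref{cover}, $\mU_{n,y}=\{U^x_{n,k}:x\in D,\ k\in\w,\ y\in V^x_{n,k}\}$ covers $X$. The map $y\mapsto(\mU_{n,y})_{n\in\w}$ is continuous, so the hypothesis gives $(\mF_n)_{n\in\w}$ for its range. Put
$$\mR_n=\{U^x_{n,k}\times V^x_{n,k}:x\in D\setminus D_0,\ k\in\w,\ U^x_{n,k}\in\mF_n\}.$$
Then $|\mR_n|\le|\mF_n|$. The set $A=\{x\in D_0:N_x\in\bigcup_n\mF_n\}$ is countable. Let $S=\bigcup_{x\in A}N_x$. If $z\in X\setminus S$ and $z\in\bigcup(\mF_n\cap\mU_{n,y})$, then $(z,y)\in\bigcup\mR_n$. Enlarging the members of $\mR_n$ to members of $\mW_n$, we get a selection of the required kind for the points of $(X\setminus S)\times Y$.

The space $A\times Y$ is a countable union of copies of $Y$, so there is a second selection which works for its points. It works for $S\times Y$ as well, since for $x\in A$ an open set containing $(x,y)$ includes $N_x\times\{y\}$. In the Menger and Hurewicz cases, take the termwise union of the two selections. In the Rothberger case, make the first from $(\mW_{2n})_{n\in\w}$ and then the second from $(\mW_{2n+1})_{n\in\w}$.
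\end{proof}

\section{About countable coverings}

In a Lindel\"of space each covering can be replaced by a countable one, but doing so to every member of a Lindel\"of collection need not give a Lindel\"of collection. This leads to a weaker condition.

\begin{definition}
A space has the {\bf countable pL property} if it is Lindel\"of and $\pl(\mY)=\w$ for every Lindel\"of collection $\mY$ whose members are countable.
\end{definition}

\begin{theorem}\label{countable}
\mbox{}
\begin{enumerate}
\item Under MA$+\neg$CH, the space $\w^\w$ has the countable pL property but is not productively Lindel\"of.
\item Under CH, every space of weight at most $\aleph_1$ with the countable pL property is productively Lindel\"of.
\item After the L\'evy collapse of a strongly compact cardinal to $\w_2$, every space with the countable pL property is productively Lindel\"of.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the paper. We first use Theorem~\ref{bases} to restate the property in a form that can be transferred to subspaces of cubes.

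\subsection{Thin coverings}

Call an indexed covering $(U_i\times V_i)_{i\in J}$ of $X\times Y$ by rectangles {\bf thin} if $\{i:y\in V_i\}$ is countable for each $y\in Y$.

\begin{lemma}\label{thin}
A Lindel\"of space $X$ has the countable pL property if, and only if, for each Lindel\"of $Y$ every thin covering of $X\times Y$ has a countable subcovering. In particular, this property is preserved by continuous images.
\end{lemma}

\begin{proof}
If the members of $\mY$ are countable, the covering in the proof of Proposition~\ref{easy} is thin. This gives the ``if'' part.

Suppose now that $Y$ is Lindel\"of and $(U_i\times V_i)_{i\in J}$ is a thin covering with no countable subcovering. Take $D$ and $(\mB_d)_{d\in D}$ from Theorem~\ref{bases}, and let $S_d=\bigcap\mB_d$. Countably many of the rectangles cover $\{d\}\times Y$, and these cover $S_d\times Y$.

We choose points $(x_\alpha,y_\alpha)$ and countable sets $D_\alpha\subset D$ by recursion on $\alpha<\w_1$. Let $E_\alpha=\bigcup_{\beta<\alpha}D_\beta$. Pick $(x_\alpha,y_\alpha)$ outside $\bigcup_{d\in E_\alpha}S_d\times Y$ and outside the countably many $U_i\times V_i$ such that $y_\beta\in V_i$ for some $\beta<\alpha$. For each $d\in D$ take $B_{\alpha,d}\in\mB_d$, with $x_\alpha\notin B_{\alpha,d}$ if $d\in E_\alpha$. These sets cover $D$ and hence $X$. Choose a countable $D_\alpha$ such that $\mC_\alpha=\{B_{\alpha,d}:d\in D_\alpha\}$ covers $X$.

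Each $U_i\times V_i$ contains $(x_\alpha,y_\alpha)$ for at most one $\alpha$. Let $\mY$ consist of the countable coverings
\begin{align*}
\mU_y&=\{U_i:y\in V_i\}, && y\in Y,\\
\mV_\alpha&=\{U_i:y_\alpha\in V_i,\ x_\alpha\notin U_i\}\cup\mC_\alpha, && \alpha<\w_1.
\end{align*}
We check that $\mY$ is Lindel\"of. Given an open covering of $\mY$, choose for each $y$ a finite $F_y\subset\{i:y\in V_i\}$ such that $H_y=\{U_i:i\in F_y\}^*\cap\mY$ lies in one of its members. There is a countable $Y'\subset Y$ such that the sets $\bigcap_{i\in F_y}V_i$, $y\in Y'$, cover $Y$. Then $\bigcup_{y\in Y'}H_y$ contains $\mU_z$ for all $z\in Y$. It also contains $\mV_\alpha$, unless $(x_\alpha,y_\alpha)\in U_i\times V_i$ for some $i\in\bigcup_{y\in Y'}F_y$. This leaves out only countably many elements of $\mY$.

Finally, let $\mC\cap\mV_\alpha$ cover $X$ for every $\alpha$. A member of $\mV_\alpha$ containing $x_\alpha$ must belong to $\mB_d$ for some $d\in D_\alpha\setminus E_\alpha$. The sets $D_\alpha\setminus E_\alpha$ are pairwise disjoint, and so are the families $\mB_d$. Thus $\mC$ is uncountable, and the countable pL property fails.

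For the last assertion, pull back the first sides of a thin covering.
\end{proof}

The next construction is the one used in \cite{DTZ,MZ}. Fix a base $\mB$ of $X$ and identify the subsets of $\mB$ with the points of the Cantor cube $2^\mB$. Put
$$\Phi(x)=\{A\subset\mB: B\in A\text{ whenever }x\in B\in\mB\},\qquad \widehat X=\bigcup_{x\in X}\Phi(x)\subset2^\mB.$$

\begin{lemma}\label{hat}
If $X$ has the countable pL property, so does $\widehat X$. If $\widehat X$ is productively Lindel\"of, so is $X$.
\end{lemma}

\begin{proof}
The compact set $\Phi(x)$ is the intersection of the directed family of clopen sets $\{A:F\subset A\}$, where $F$ is a finite set of basic neighborhoods of $x$. Hence $\{x:\Phi(x)\subset U\}$ is open for every open $U\subset\widehat X$. If rectangles $U_i\times V_i$, $i\in J$, cover $\widehat X\times Y$, then the rectangles
$$\Big\{x:\Phi(x)\subset\bigcup_{i\in F}U_i\Big\}\times\bigcap_{i\in F}V_i,\qquad \emptyset\ne F\in[J]^{<\w},$$
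cover $X\times Y$. The second covering is thin if the first is, and a countable subcovering of the second yields one of the first. Taking for $Y$ a point shows that $\widehat X$ is Lindel\"of, and Lemma~\ref{thin} gives the first assertion.

If rectangles $B_i\times V_i$ with $B_i\in\mB$ cover $X\times Y$, then the rectangles $\{A\in\widehat X:B_i\in A\}\times V_i$ cover $\widehat X\times Y$. Looking at the points $A=\{B\in\mB:x\in B\}$, we see that the indices of a subcovering of the latter give a subcovering of the former.
\end{proof}

\subsection{Subspaces of cubes}

Let $I=[0,1]$ and let $p_a:I^\lambda\to I^a$ be the projection, for $a\subset\lambda$. A set $H\subset I^\lambda$ is \emph{supported} by $a$ if $H=p_a^{-1}[p_a[H]]$. A \emph{box} is a product of non-empty relatively open subintervals of $I$ with rational endpoints, all but finitely many equal to $I$. The zero-sets of $I^\lambda$ are the compact sets with a countable support. The complement of a box or of a zero-set is a countable union of zero-sets. Between a compact set and a $G_\delta$ set including it there is always a zero-set.

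Given a family $\mH$ of boxes and zero-sets, call a subset of $I^\lambda$ \emph{small} if countably many members of $\mH$ cover it, and \emph{big} otherwise. If $X\subset I^\lambda$ is not Alster, there is a family of zero-sets for which $X$ is big and all compact subsets of $X$ are small. A small compact set $C$ lies in a small zero-set, namely $p_e^{-1}[p_e[C]]$, where the countable set $e$ supports the members of $\mH$ used to cover $C$. If $C$ is supported by $a$, so is this zero-set.

\begin{lemma}\label{kernel}
For $A\subset I^\lambda$, let $k(A)$ be the compact set of those points of $I^\lambda$ all of whose neighborhoods meet $A$ in a big set. If $A$ is Lindel\"of and big, then $k(A)$ is big. If $A$ is compact, then $k(A)\subset A$ and every non-empty relatively open subset of $k(A)$ is big.
\end{lemma}

\begin{proof}
Suppose that $A$ is Lindel\"of and $k(A)$ lies in a small zero-set $G$. The set $A\setminus G$ is $F_\sigma$ in $A$, hence Lindel\"of, and it is locally small. So it is small, and so is $A$.

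Let $A$ be compact. Clearly $k(A)\subset A$. Given an open $U$ meeting $k(A)$, take an open $V$ meeting $k(A)$ with $\overline V\subset U$. Then $A\cap\overline V$ is compact and big, so $k(A\cap\overline V)$ is a big subset of $k(A)\cap U$.
\end{proof}

Below, a \emph{model} is a countable elementary submodel of a sufficiently large $H(\theta)$.

\begin{lemma}\label{avoid}
Let $X\subset I^\lambda$ be Lindel\"of, let $N$ be a model containing $X$ and $\lambda$, and let $e=N\cap\lambda$. If $d\in N\cap(I^\lambda\setminus X)$ and $K\subset p_e[X]$ is compact, there is a box $W\in N$ with $d\in W$ and $p_e[\overline W]\cap K=\emptyset$.
\end{lemma}

\begin{proof}
Countably many of the open sets $\{x:x(\xi)\ne d(\xi)\}$, $\xi<\lambda$, cover $X$. By elementarity, those with $\xi\in e$ do. So $p_e(d)\notin K$, and there is a suitable box supported by $e$. All boxes supported by $e$ belong to $N$.
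\end{proof}

\begin{lemma}\label{generic}
Let $X\subset I^{\w_1}$ be Lindel\"of, with $p_\beta[X]$ $\sigma$-compact for all $\beta<\w_1$. Suppose that, with respect to $\mH$, the set $X$ is big and its compact subsets are small. Let $N$ be a model containing $X$ and $\mH$, and let $\delta=N\cap\w_1$. Then there is $z\in I^{\w_1}\setminus\bigcup(\mH\cap N)$ such that $p_\beta(z)\in p_\beta[X]$ for all $\beta<\delta$, but $p_\delta(z)\notin p_\delta[X]$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the family of zero-sets $Z\in N$ with $Z\cap X$ big, and write $p_\delta[X]=\bigcup_nK_n$ with $K_n$ compact. Each $Z\in\mathcal Z$ includes some $Z'\in\mathcal Z$ meeting any prescribed one of the following requirements:
\begin{enumerate}
\item[(a)] $p_\beta[Z']\subset p_\beta[X]$, for a given $\beta<\delta$;
\item[(b)] $Z'\cap H=\emptyset$, for a given $H\in\mH\cap N$;
\item[(c)] $p_\delta[Z']\cap K_n=\emptyset$, for a given $n\in\w$.
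\end{enumerate}
For (a) and (b), write $p_\beta^{-1}[p_\beta[X]]$, respectively $I^{\w_1}\setminus H$, as a countable union of zero-sets in $N$. One of them meets $Z\cap X$ in a big set, and we intersect $Z$ with it. For (c), the compact set $k(Z\cap X)$ is big by Lemma~\ref{kernel}, so it is not included in $X$. By elementarity it has a point $d\in N\setminus X$. Take $W$ from Lemma~\ref{avoid} and let $Z'=Z\cap\overline W$.

There are countably many requirements, so a decreasing sequence in $\mathcal Z$ starting with $I^{\w_1}$ meets all of them. Any point of its intersection will do.
\end{proof}

We now show that Alster's theorem needs only thin coverings. The first test space below is Michael's \cite{Mic}. The second is a non-Hausdorff variant of the one in \cite[Section 3]{AZ}.

\begin{lemma}\label{ch}
Assume CH, and let $X\subset I^{\w_1}$ have the countable pL property. Then $p_\delta[X]$ is $\sigma$-compact for all $\delta<\w_1$, and $X$ is Alster.
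\end{lemma}

\begin{proof}
Suppose that $Z=p_\delta[X]$ is not $\sigma$-compact. List its compact subsets as $K_\xi$, $\xi<\w_1$, and pick pairwise different $z_\alpha\in Z\setminus\bigcup_{\xi<\alpha}K_\xi$. Let $Y$ be the subspace $(I^\delta\setminus Z)\cup\{z_\alpha:\alpha<\w_1\}$ of $I^\delta$, with the points $z_\alpha$ made isolated. An open set including $I^\delta\setminus Z$ omits only countably many $z_\alpha$, so $Y$ is Lindel\"of. The sets $Z\times\{z_\alpha\}$, together with the sets $(W\cap Z)\times(W'\cap Y)$ for disjoint boxes $W,W'\subset I^\delta$, form a thin covering of $Z\times Y$. Only $Z\times\{z_\alpha\}$ contains $(z_\alpha,z_\alpha)$, which contradicts Lemma~\ref{thin}.

Now suppose that $X$ is not Alster. By CH, there is a family $\mG=\{G_\xi:\xi<\w_1\}$ of zero-sets for which $X$ is big and its compact subsets are small. Put $X_\beta=X\setminus\bigcup_{\xi<\beta}G_\xi$, choose $x_\alpha\in X_\alpha$, and let $s_\alpha=p_\alpha(x_\alpha)$. Define
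$$T=\bigcup_{\delta<\w_1}\{t\in I^\delta\setminus p_\delta[X]: t{\upharpoonright}\beta\in p_\beta[X_\beta]\text{ for all }\beta<\delta\}$$
and $Y=T\cup\{s_\alpha:\alpha<\w_1\}$. Note that
\begin{equation}\label{initial}
t{\upharpoonright}\beta\in p_\beta[X_\beta]\quad\text{whenever }t\in Y\text{ and }\beta<\dom t.
\end{equation}
For a box $W\subset I^{\w_1}$, let $[W]$ be the set of those $t\in Y$ all of whose extensions to $\w_1$ lie in $W$. If $t\in[W]$, then $W$ is supported by $\dom t$. The sets $[W]$ and the singletons $\{s_\alpha\}$ form a base of a topology on $Y$.

We show that $Y$ is Lindel\"of. Fix a covering by basic sets, and let $\mW$ be the set of boxes $W$ such that $[W]$ belongs to it. Suppose first that $X$ is big for $\mH=\mG\cup\mW$. Take a model $N$ containing $X$, $\mH$ and $(G_\xi)_{\xi<\w_1}$, and let $\delta$ and $z$ be as in Lemma~\ref{generic}. Given $\beta<\delta$, some $\gamma\in[\beta,\delta)$ supports all $G_\xi$ with $\xi<\beta$. There is $x\in X$ with $p_\gamma(x)=p_\gamma(z)$, and then $x\in X_\beta$. Thus $p_\delta(z)\in T$, so $p_\delta(z)\in[W]$ for some $W\in\mW$. This $W$ is supported by $\delta$. Hence $z\in W\in\mH\cap N$, a contradiction.

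So $X$ is small for $\mH$, and there is $\beta<\w_1$ such that $X_\beta$ is covered by the countable family $\mW'$ of those members of $\mW$ which are supported by $\beta$. By \eqref{initial}, the sets $[W]$, $W\in\mW'$, cover all $t\in Y$ with $\dom t>\beta$. They also cover all $t\in T$ with $\dom t\le\beta$. Only points $s_\alpha$ with $\alpha\le\beta$ remain, so $Y$ is Lindel\"of.

Consider the rectangles $X\times\{s_\alpha\}$, $\alpha<\w_1$, and $(X\setminus\overline W)\times[W]$, where $W$ is a box. They cover $X\times Y$, since no element of $X$ extends an element of $T$. This covering is thin. If $s_\alpha\in[W]$ then $x_\alpha\in W$, so only $X\times\{s_\alpha\}$ contains $(x_\alpha,s_\alpha)$. This again contradicts Lemma~\ref{thin}.
\end{proof}

\subsection{Arbitrary weight}

The next lemma is the version for strongly compact cardinals of an argument of Galvin, Jech and Magidor \cite{GJM}. We include the proof for completeness.

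\begin{lemma}\label{ideal}
Let $\kappa$ be strongly compact, let $\lambda\ge\kappa$, and let $\Gamma$ be $\mathrm{Col}(\w_1,{<}\kappa)$-generic over $V$. In $V[\Gamma]$ there are a set $S\subset[\lambda]^{\le\w_1}$, a proper $\sigma$-ideal $\mJ$ on $S$ and a family $\PP\subset\mathcal P(S)\setminus\mJ$ such that:
\begin{enumerate}
\item[(i)] $\{a\in S:\xi\notin a\}\in\mJ$ for all $\xi<\lambda$;
\item[(ii)] every subset of $S$ not in $\mJ$ includes a member of $\PP$;
\item[(iii)] the intersection of a decreasing $\w$-sequence in $\PP$ is not in $\mJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions are countable partial functions $s$ on $\kappa\times\w_1$ with $s(\alpha,\xi)<\alpha$, viewed as sets of triples. The forcing is countably closed, so it adds no countable sequences of elements of $V$, and $\Gamma$ is closed under countable unions. It forces CH and $\kappa=\w_2$.

In $V$, let $\mF$ be a fine $\kappa$-complete ultrafilter on $S=[\lambda]^{<\kappa}$. In $V[\Gamma]$, the subsets of $S$ missing some member of $\mF$ form a proper $\sigma$-ideal $\mJ$ satisfying (i). Let $q\in V$ map a member of $\mF$ to conditions, and let $r(q)$ be the set of triples that belong to $q(a)$ for $\mF$-almost all $a$. By $\kappa$-completeness, $r(q)$ is countable and is a condition. Put
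$$P_q=\{a\in\dom q:q(a)\in\Gamma\},\qquad\PP=\{P_q:r(q)\in\Gamma\}.$$
If $s\supset r(q)$ is a condition, then fewer than $\kappa$ triples $(\alpha,\xi,\gamma)$ with $\gamma<\alpha$ conflict with $s$, and none of them is in $r(q)$. So $q(a)$ is compatible with $s$ for almost all $a$. By genericity, each member of $\PP$ meets each member of $\mF$, that is, $\PP\cap\mJ=\emptyset$.

For (ii), let $s_0\in\Gamma$ force that $\dot E\subset S$ is not in the ideal. For any $s\supset s_0$, the set of those $a$ for which some $q(a)\supset s$ forces $a\in\dot E$ is in $\mF$, since $s$ forces that this set includes $\dot E$. The resulting $q$ satisfies $r(q)\supset s$. By genericity, $r(q)\in\Gamma$ for one such $q$, and then $P_q\subset E$.

For (iii), let $(P_{q_n})_{n\in\w}$ be decreasing, with all $r(q_n)\in\Gamma$. Then $(q_n)_{n\in\w}\in V$. For $m<n$, the set of those $a$ for which $q_m(a)$ and $q_n(a)$ are defined and compatible is in $V$ and includes $P_{q_n}$, so it is in $\mF$. Hence $q(a)=\bigcup_nq_n(a)$ is a condition for almost all $a$. We have $r(q)=\bigcup_nr(q_n)\in\Gamma$ and $P_q\subset\bigcap_nP_{q_n}$.
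\end{proof}

\begin{lemma}\label{reflect}
In the extension of Lemma~\ref{ideal}, every $X\subset I^\lambda$ with the countable pL property is Alster.
\end{lemma}

\begin{proof}
By Lemmas~\ref{thin} and~\ref{ch}, $p_a[X]$ is Alster for all $a\in S$, and $p_e[X]$ is $\sigma$-compact for all countable $e\subset\lambda$. Suppose that $X$ is not Alster. Fix a family of zero-sets for which $X$ is big and its compact subsets are small.

For each $a\in S$ there is a compact $K\subset p_a[X]$ with $p_a^{-1}[K]$ big. Otherwise each such preimage would lie in a small zero-set supported by $a$, and the Alster property of $p_a[X]$ would make $X$ small. By Lemma~\ref{kernel}, we can fix a non-empty compact $C_a\subset p_a^{-1}[p_a[X]]$ all of whose non-empty relatively open subsets are big.

Call $(P,W)$ \emph{good} if $P\in\PP$ and $W$ is a box meeting $C_a$ for all $a\in P$. For a good pair, let $Q(P,W)$ be the compact set of all $d\in I^\lambda$ such that
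$$\{a\in P:C_a\cap W\cap W'\ne\emptyset\}\notin\mJ\quad\text{for every box }W'\ni d.$$
We claim that $Q(P,W)\not\subset X$. Otherwise $Q(P,W)$ lies in a small zero-set $G$. The $\sigma$-compact set $I^\lambda\setminus G$ is then covered by countably many boxes $W'$ for which the displayed set is in $\mJ$. As $P\notin\mJ$, some $a\in P$ satisfies $C_a\cap W\subset G$, contrary to the choice of $C_a$.

Take a model $N$ containing $X,\lambda,\mJ,\PP$ and $(C_a)_{a\in S}$. Let $e=N\cap\lambda$ and write $p_e[X]=\bigcup_nK_n$ with $K_n$ compact. We construct good pairs $(P_n,W_n)\in N$, starting with $W_0=I^\lambda$ and any $P_0\in\PP\cap N$. Given $(P_n,W_n)$, elementarity gives $d\in N\cap(Q(P_n,W_n)\setminus X)$. By Lemma~\ref{avoid}, there is a box $W'\in N$ containing $d$ with $p_e[\overline{W'}]\cap K_n=\emptyset$. Let $W_{n+1}=W_n\cap W'$. By (ii) and elementarity, there is $P_{n+1}\subset P_n$ in $N$ such that $(P_{n+1},W_{n+1})$ is good.

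By (i) and (iii), some $a\in\bigcap_nP_n$ includes $e$. By compactness there is $c\in C_a\cap\bigcap_n\overline{W_n}$. Then $p_e(c)$ belongs to $p_e[X]$ but to no $K_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{countable}]
(1) MA implies $\mathit{cov}(\mathcal M)=\mathfrak d$, and under this equality $\w^\w$ is not productively Lindel\"of \cite[Theorem 2.2]{Moo}. The other half is a standard use of $\mathfrak b>\w_1$, compare \cite[Lemma 1.6]{FM}. Suppose that $Y$ is Lindel\"of and some thin covering of $\w^\w\times Y$ has no countable subcovering. As in Lemma~\ref{thin}, choose $(x_\alpha,y_\alpha)$, $\alpha<\w_1$, so that each rectangle of the covering contains $(x_\alpha,y_\alpha)$ for at most one $\alpha$. Since $\mathfrak b>\w_1$, all $x_\alpha$ lie in a $\sigma$-compact set $K\subset\w^\w$. But $K\times Y$ is Lindel\"of, a contradiction.

(2) and (3). Let $X$ have the countable pL property, and form $\widehat X$ from a base of least size. By Lemma~\ref{hat}, $\widehat X$ has the countable pL property. In case (2) it embeds in $I^{\w_1}$ and Lemma~\ref{ch} applies. In case (3) it embeds in $I^\lambda$ for some $\lambda\ge\w_2$ and Lemma~\ref{reflect} applies. So $\widehat X$ is Alster, hence productively Lindel\"of. By Lemma~\ref{hat}, $X$ is productively Lindel\"of too.
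\end{proof}

We have not determined how much of the hypothesis in Theorem~\ref{countable}(3) is needed.

\begin{question}
Does CH imply that every space with the countable pL property is productively Lindel\"of? If not, does the consistency of this statement require large cardinals?
\end{question}

\begin{thebibliography}{99}

\bibitem{Als} K. Alster, \emph{On the class of all spaces of weight not greater than $\omega_1$ whose Cartesian product with every Lindel\"of space is Lindel\"of}, Fund. Math. 129 (1988), 133--140.

\bibitem{AZ} L. F. Aurichi and L. Zdomskyy, \emph{Internal characterizations of productively Lindel\"of spaces}, Proc. Amer. Math. Soc. 146 (2018), 3615--3626; arXiv:1704.03843.

\bibitem{DTZ} H. Duanmu, F. D. Tall and L. Zdomskyy, \emph{Productively Lindel\"of and indestructibly Lindel\"of spaces}, Topology Appl. 160 (2013); arXiv:1210.8010.

\bibitem{FM} G. Fernandes and R. M. Mezabarba, \emph{The existence of Michael spaces is independent of ZFC}, preprint (2026), arXiv:2612.35402.

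\bibitem{GJM} F. Galvin, T. Jech and M. Magidor, \emph{An ideal game}, J. Symbolic Logic 43 (1978), 284--292.

\bibitem{MZ} A. Medini and L. Zdomskyy, \emph{Productively Lindel\"of spaces of countable tightness}, arXiv:1405.6107.

\bibitem{Mic} E. Michael, \emph{The product of a normal space and a metric space need not be normal}, Bull. Amer. Math. Soc. 69 (1963), 375--376.

\bibitem{MS} E. C. Milner and S. Shelah, \emph{Sufficiency conditions for the existence of transversals}, Canad. J. Math. 26 (1974), 948--961.

\bibitem{Moo} J. T. Moore, \emph{Some of the combinatorics related to Michael's problem}, Proc. Amer. Math. Soc. 127 (1999), 2459--2467.

\bibitem{Prz} T. C. Przymusi\'nski, \emph{Products of normal spaces}, in: Handbook of Set-Theoretic Topology, North-Holland, Amsterdam, 1984, 781--826.

\bibitem{Tve} H. Tverberg, \emph{On the Milner--Shelah condition for transversals}, J. London Math. Soc. (2) 13 (1976), 520--524.

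\end{thebibliography}

\end{document}
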